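\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathscr L}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\oQ}{\overline Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The stochastic viscous Cahn--Hilliard equation with an arbitrary convex potential: well-posedness, optimal vanishing viscosity rate and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

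\begin{document}
\maketitle

\begin{abstract}
We prove well-posedness of the viscous and of the pure stochastic Cahn--Hilliard equation in every space dimension, with no condition on the growth or the symmetry of the convex part of the potential, whose domain may be any nontrivial interval. The logarithmic and double obstacle potentials are included, and the noise need not vanish at the pure phases. The nonlinear term is a measure, whose singular part acts as a reflection. As the viscosity $\eps$ tends to zero, the solutions converge at the optimal rate $\eps^{1/2}$, uniformly in the potential. Finally, for the logarithmic and double obstacle potentials in dimension at most three, every nonzero mass-conserving additive noise that is continuous in space activates the reflection with positive probability.
\\[.3cm]
{\bf AMS Subject Classification:} 35K25, 35R60, 35R70, 60H15.\\[.2cm]
{\bf Key words and phrases:} stochastic viscous Cahn--Hilliard equation, logarithmic potential, double obstacle, reflection measure, vanishing viscosity.
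\end{abstract}

\section{Introduction}

Phase separation in a binary mixture is classically described by the Cahn--Hilliard equation \cite{CH}. With the viscous term of Novick-Cohen \cite{NC} and the thermal fluctuations of Cook \cite{Cook}, it becomes
\begin{align}
d(u-\eps\Delta u)-\Delta w\,dt&=B(t,u)\,dW &&\text{in }(0,T)\times D,\label{eq1}\\
w&\in-\Delta u+\beta(u)+\pi(u)-g &&\text{in }(0,T)\times D,\\
\partial_{\bf n}u=\partial_{\bf n}w&=0 &&\text{on }(0,T)\times\partial D,\\
u(0)&=u_0 &&\text{in }D.\label{eq4}
\end{align}
Here $u$ is the order parameter, $W$ is a cylindrical Wiener process, $g$ is a source, and $\eps\ge0$ is the viscosity. The function $\pi$ is Lipschitz, and $\beta=\partial j$, where $j$ is the convex part of the potential. The two choices of most physical interest confine $u$ to $[-1,1]$. They are the logarithmic potential $j(r)=(1+r)\log(1+r)+(1-r)\log(1-r)$ and the double obstacle potential, for which $j$ is the indicator function of $[-1,1]$.

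For potentials of polynomial growth we refer to \cite{DD,AV}. Growth conditions were removed by Scarpa, in \cite{S18} for $\eps=0$ and in \cite{S} for $\eps\ge0$. The latter paper is our starting point. It proves well-posedness in dimensions two and three under the assumptions
\begin{equation}\label{old}
D(\beta)=\R,\qquad \limsup_{|r|\to\infty}\frac{j(r)}{j(-r)}<\infty,
\end{equation}
and it proves convergence as $\eps\searrow0$, without a rate. The first assumption excludes both potentials above, and it is suggested in \cite{S} that it is essential in the presence of noise.

Potentials with a restricted domain have been studied along two lines. In one space dimension, reflection measures are added to the pure equation. See Debussche and Zambotti \cite{DZ}, Gouden\`ege \cite{G} and Debussche and Gouden\`ege \cite{DG} for conservative white noise, and \cite{GM,GX} for coloured noise. The contact conditions there use the continuity of the solution. For a single barrier, \cite{G} determines when the reflection vanishes by means of the explicit invariant measure. In dimensions two and three, the results known to us use a multiplicative noise that switches off at the pure phases. See \cite{S21} and Di Primio, Grasselli and Scarpa \cite{DGS} for the logarithmic potential, and Ba\v nas and Metzger \cite{BM} for the double obstacle. Without such a degeneracy, a measure has to be paired with a solution that is not known to be continuous. This obstructs uniqueness proofs even for some second order equations \cite{Sap}. Stochastic variational inequalities \cite{BR,GR} avoid the pairing, but do not in general identify the nonlinear term.

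The aim of this paper is threefold. First, we prove well-posedness without either assumption in \eqref{old}, in every dimension, for every $\eps\ge0$, and for noises that are only Hilbert--Schmidt in $H^1(D)^*$. The nonlinear term is a measure. Its absolutely continuous part belongs to $\beta(u)$, and its singular part acts only where $u$ reaches an endpoint of $D(\beta)$. Second, we prove that the vanishing viscosity limit holds at the rate $\eps^{1/2}$, uniformly in $\beta$, and that this rate is optimal. Third, we show that the singular part cannot be discarded. For the logarithmic and double obstacle potentials in dimension at most three, a nonzero additive noise rules out function-valued solutions, however small and smooth it is. Thus the suggestion in \cite{S} is correct for function-valued solutions, while well-posedness survives once measures are admitted.

We express the inclusion $\xi\in\beta(u)$ as an equality in Fenchel's inequality, with $u$ regularized by the heat semigroup. This combines the viewpoint of Brezis and Ekeland \cite{BE} with convex functions of measures \cite{Br,AFP}. Jensen's inequality for Markov operators is used in \cite{BDR,MS,S} to obtain uniform integrability. Here it is used to compare two solutions directly. Since $(I-\eps\Delta)^{-1}$ is itself a Markov operator, the same comparison applies to different viscosities. The result on the reflection follows from Girsanov's theorem and an estimate of the time spent near the endpoints of $D(\beta)$.

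Section~\ref{sec:main} contains the hypotheses and the main results. Section~\ref{sec:wp} proves well-posedness, first for additive and then for multiplicative noise. Section~\ref{sec:vv} treats the vanishing viscosity limit, Section~\ref{sec:reg} the regularity of solutions, and Section~\ref{sec:refl} the reflection.

\section{General setting and main results}\label{sec:main}

Let $D\subset\R^N$, $N\ge1$, be smooth, bounded and connected. We write $Q_t=(0,t)\times D$, $\oQ_t=[0,t]\times\overline D$ and $Q=Q_T$. The filtered space $(\Omega,\cF,(\cF_t),\PP)$ satisfies the usual conditions, and $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. Hilbert--Schmidt operators are denoted by $\cL^2$ and stochastic integrals by $G\cdot W$.

Set $H=L^2(D)$ and $V_1=H^1(D)$. Let $A=-\Delta$ be the Neumann Laplacian, with domain $V_2\subset H^2(D)$. The mean of $v\in V_1^*$ is $v_D$, and $H_0$, $V_{1,0}$ are the subspaces of mean zero. Let $(e_k)_{k\ge0}$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $0=\mu_0<\mu_1\le\dots$. Recall that $\|e_k\|_\infty$ grows at most polynomially in $\mu_k$. For $v\in V_1^*$ put $v_k=\ip v{e_k}$ and
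\[
|v|_s^2=\sum_{k\ge1}\mu_k^sv_k^2,\qquad [v]_\eps^2=|v|_{-1}^2+\eps|v|_0^2 .
\]
Thus $|v|_1=\|\nabla v\|_H$ and $|v|_0^2\le|v|_1|v|_{-1}$. For $G\in\cL^2(U,V_1^*)$ we use the same seminorms, with $G_k=G^*e_k\in U$ and $\|G_k\|_U^2$ in place of $v_k^2$. Sums over $k$ always start from $k=1$. We set $X_0=V_1^*$ and $X_\eps=H$ for $\eps>0$, and
\[
R_\eps=I+\eps A,\qquad S_\sigma=e^{-\sigma A},\qquad \mathcal D=\bigcap_nD(A^n).
\]
The operators $S_\sigma$ and $R_\eps^{-1}$ are Markov: they are symmetric, preserve positivity and fix the constants. A Markov operator $P$ satisfies Jensen's inequality $j(Pv)\le Pj(v)$ for every lower semicontinuous convex $j\ge0$.

We make the following hypotheses.
\begin{itemize}
\item[(H1)] $\beta$ is a maximal monotone graph in $\R\times\R$ whose domain has nonempty interior $(a,b)$, with $-\infty\le a<b\le\infty$. After translating $u$ and adding a constant to $\pi$, we may assume $a<0<b$ and $0\in\beta(0)$. Then $\beta=\partial j$ for a lower semicontinuous convex $j:\R\to[0,\infty]$ with $j(0)=0$. Its conjugate is $j^*$.
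\item[(H2)] $\pi:\R\to\R$ is Lipschitz, and $g\in L^2(\Omega\times(0,T);V_1^*)$ is progressively measurable.
\item[(H3)] $B:\Omega\times[0,T]\times H\to\cL^2(U,V_1^*)$ is progressively measurable and $B(0)$ is square integrable on $\Omega\times(0,T)$. For $v,v'\in H$, the range of $B(v)-B(v')$ consists of elements of mean zero, and $|B(v)-B(v')|_{-1}\le C_B\|v-v'\|_H$.
\item[(H4)] $u_0\in L^2(\Omega,\cF_0;X_\eps)$ satisfies $a\le S_\sigma u_0\le b$ for all $\sigma>0$. Almost surely,
\[
m(t):=(u_0)_D+(B(0)\cdot W)_D(t)\in(a,b)\qquad\forall\,t\in[0,T].
\]
\end{itemize}
Hypothesis (H3) covers additive noise of arbitrary mean, the multiplicative noise of \cite{S}, and noises in divergence form. The process $m$ will be the mean of the solution. The condition on it is void when $D(\beta)=\R$, and reads $(u_0)_D\in(a,b)$ when the noise conserves mass.

For a finite signed measure $\xi$ on $\oQ$, write $\xi=\xi^{\ac}\,dx\,dt+\xi^s$ for its Lebesgue decomposition and $\xi^s=\xi^+-\xi^-$ for the Jordan decomposition of the singular part. Define the positive measure
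\[
j^*(\xi)=j^*(\xi^{\ac})\,dx\,dt+b\,\xi^+-a\,\xi^-\qquad(\infty\cdot0=0).
\]
For every bounded Borel function $\phi$ with values in $[a,b]$, Fenchel's inequality gives
\begin{equation}\label{fenchel}
\int_{\oQ_t}\phi\,d\xi\le\int_{Q_t}j(\phi)+j^*(\xi)(\oQ_t).
\end{equation}
Given $u$ and $\xi$, we set
\begin{align*}
\Lambda(t)&=\int_{Q_t}j(u)+j^*(\xi)(\oQ_t)-\int_{\oQ_t}m\,d\xi,\\
\cG_\sigma(t)&=\int_{Q_t}j(u)+j^*(\xi)(\oQ_t)-\int_{\oQ_t}S_\sigma u\,d\xi .
\end{align*}

\begin{defin}[Strong solution]\label{def}
A strong solution to \eqref{eq1}--\eqref{eq4} is a pair $(u,\xi)$ with the following properties.
\begin{itemize}
\item[(S1)] $u$ is adapted, with paths in $C^0([0,T];X_\eps)\cap L^2(0,T;V_1)$, and $u(0)=u_0$. The random finite signed measure $\xi$ on $\oQ$ is adapted, that is, $\int_{\oQ_t}\phi\,d\xi$ is $\cF_t$-measurable for all $t$ and $\phi\in C^0(\oQ)$.
\item[(S2)] $j(u)\in L^1(Q)$ and $j^*(\xi)(\oQ)<\infty$ almost surely.
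\item[(S3)] Almost surely, for all $t\in[0,T]$ and $\varphi\in\mathcal D$,
\[
\ip{u(t)-u_0}{R_\eps\varphi}+\int_0^t\ip{Au+\pi(u)-g}{A\varphi}\,ds+\int_{\oQ_t}A\varphi\,d\xi=\ip{(B(u)\cdot W)(t)}\varphi .
\]
\item[(S4)] $\cG_\sigma(T)\to0$ in probability as $\sigma\searrow0$.
\end{itemize}
The chemical potential is $w=(Au+\pi(u)-g)\,dt+\xi$.
\end{defin}

By (S1) and (S2), $S_\sigma u$ is continuous on $\oQ$ with values in $[a,b]$. Since $S_\sigma$ preserves integrals,
\begin{equation}\label{gap}
\begin{split}
\cG_\sigma(t)={}&\int_{Q_t}\big(S_\sigma j(u)+j^*(\xi^{\ac})-\xi^{\ac}S_\sigma u\big)\\
&+\int_{\oQ_t}(b-S_\sigma u)\,d\xi^++\int_{\oQ_t}(S_\sigma u-a)\,d\xi^- .
\end{split}
\end{equation}
All three integrands are nonnegative, so $\cG_\sigma$ is nonnegative and nondecreasing in $t$. Condition (S4) has the following meaning.

\begin{prop}\label{meaning}
Assume (S1) and (S2). Then $\xi^+=0$ if $b=\infty$, and $\xi^-=0$ if $a=-\infty$. Moreover, (S4) implies that $\xi^{\ac}\in\beta(u)$ a.e.\ in $\Omega\times Q$ and that
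\begin{equation}\label{contact}
\int_{\oQ}(b-S_\sigma u)\,d\xi^++\int_{\oQ}(S_\sigma u-a)\,d\xi^-\to0\quad\text{in probability}.
\end{equation}
Conversely, these two properties imply (S4) if $D(\beta)$ is bounded or if \eqref{old} holds.
\end{prop}

\begin{proof}
The first claim follows from (S2). The first integrand in \eqref{gap} converges in measure to $j(u)+j^*(\xi^{\ac})-u\xi^{\ac}$, which is nonnegative and vanishes exactly where $\xi^{\ac}\in\beta(u)$. Fatou's lemma gives the direct implication.

For the converse it suffices that $\xi^{\ac}S_\sigma u$ be uniformly integrable on $Q$ as $\sigma\searrow0$. This is clear if $D(\beta)$ is bounded. Under \eqref{old} there is $c\ge1$ with $j(\pm r/c)\le1+j(r)$ for all $r$. Hence $|\xi^{\ac}S_\sigma u|\le c(1+j^*(\xi^{\ac})+S_\sigma j(u))$, and the right-hand side converges in $L^1(Q)$.
\end{proof}

We now state the main results.

\begin{thm}[Well-posedness]\label{thm:wp}
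Let $\eps\ge0$ and assume (H1)--(H4). Then \eqref{eq1}--\eqref{eq4} has a strong solution. The component $u$ is unique, and $\xi$ is unique up to a measure of the form $c(dt)\otimes dx$. Every strong solution satisfies $u_D=m$, $\Lambda\ge0$ and
\begin{equation}\label{apriori}
\E\Big(\sup_{[0,T]}[u]_\eps^2+\int_0^T|u|_1^2+\Lambda(T)\Big)\le C\,\E\Big([u_0]_\eps^2+\int_0^T\big(1+m^2+|g|_{-1}^2+|B(0)|_{-1}^2\big)\Big),
\end{equation}
with $C$ independent of $\beta$ and $\eps$.
\end{thm}

\begin{thm}[Continuous dependence on the data and the viscosity]\label{thm:cd}
Let $\eps_1\ge\eps_2\ge0$. For $i=1,2$, let $(u^i,\xi^i)$ be a strong solution with viscosity $\eps_i$ and data $(u_0^i,g^i,B^i)$ satisfying (H1)--(H4), with the same $\beta$, $\pi$ and $m$. Set
\begin{gather*}
\mathcal E=[u^1-u^2]_{\eps_2}^2+(\eps_1-\eps_2)|u^1|_0^2,\qquad
\{v\}^2=\sum_k\frac{\eps_1-\eps_2}{1+\eps_1\mu_k}\,v_k^2,\\
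\Phi=|g^1-g^2|_{-1}^2+|B^1(u^2)-B^2(u^2)|_{-1}^2+\{g^2-\pi(u^2)\}^2+\{B^2(u^2)\}^2 .
\end{gather*}
Then, for every $p>0$,
\[
\E\Big(\sup_{[0,T]}\mathcal E+\int_0^T|u^1-u^2|_1^2\Big)^{p/2}\le C\,\E\Big(\mathcal E(0)+\int_0^T\Phi\Big)^{p/2},
\]
where $C$ depends only on $p$, $T$, $D$ and the Lipschitz constants of $\pi$ and $B^1$.
\end{thm}

The next two results use the regularity of the data assumed in \cite{S}: for some $f_B\in L^1(\Omega\times(0,T))$ and $C>0$,
\begin{equation}\label{data}
g\in L^2(\Omega\times Q),\qquad\|B(v)\|_{\cL^2(U,H)}^2\le f_B+C\|v\|_{V_1}^2\quad\forall\,v\in V_1 .
\end{equation}

\begin{thm}[Asymptotics as $\eps\searrow0$]\label{thm:vv}
Let $u$ be the solution with viscosity $0$ and data $(u_0,g,B)$. Let $u_\eps$ be the solution with viscosity $\eps$ and data $(u_{0\eps},g_\eps,B_\eps)$. Assume (H1)--(H4), with $\beta$, $\pi$, $m$ and $C_B$ independent of $\eps$, and set
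\begin{align*}
d_\eps&=\E\Big(|u_{0\eps}-u_0|_{-1}^2+\eps|u_{0\eps}|_0^2+\int_0^T\big(|g_\eps-g|_{-1}^2+|B_\eps(u)-B(u)|_{-1}^2\big)\Big),\\
\mathrm{err}_\eps&=\E\sup_{[0,T]}|u_\eps-u|_{-1}^2+\E\int_0^T|u_\eps-u|_1^2 .
\end{align*}
\begin{itemize}
\item[(i)] If $d_\eps\to0$, then $\mathrm{err}_\eps\to0$.
\item[(ii)] If \eqref{data} holds, then $\mathrm{err}_\eps\le C(d_\eps+\eps)$, with $C$ independent of $\beta$ and $\eps$. In particular, $\mathrm{err}_\eps\le C\eps$ if the data do not depend on $\eps$ and $u_0\in L^2(\Omega;H)$.
\item[(iii)] For every positive function $\eta$ with $\eta(0^+)=0$, there are data satisfying \eqref{data}, with $d_\eps\equiv0$, such that $\limsup_{\eps\searrow0}\mathrm{err}_\eps/(\eps\eta(\eps))=\infty$.
\end{itemize}
\end{thm}

\begin{thm}[Regularity]\label{thm:reg}
Assume (H1)--(H4), \eqref{data}, $u_0\in L^2(\Omega;H)$ and $\eps u_0\in L^2(\Omega;V_1)$. Then every strong solution satisfies
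\[
u\in L^2(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V_2)),\quad \eps u\in L^2(\Omega;L^\infty(0,T;V_1)),\quad \E\,\cG_\sigma(T)\le C\sigma .
\]
Almost surely, for $\xi^+$-a.e.\ $(t,x)$ the point $x$ is a Lebesgue point of $u(t)$, relative to $D$, with value $b$. The same holds for $\xi^-$ with value $a$. If $\beta$ is single-valued on $(a,b)$, then $\xi$ and $w$ are unique.
\end{thm}

\begin{thm}[Reflection]\label{thm:refl}
Assume (H1)--(H4) with $a,b$ finite. Let $u_0\in H$ and $g\in L^2(Q)$ be deterministic, with $\eps u_0\in V_1$, and let $B\in\cL^2(U,H_0)$ be constant. Suppose that, for some unit vector $h\in U$, the function $\psi=Bh$ is continuous on $\overline D$ and not identically zero on an open set $O\subset D$. Assume one of the following:
\begin{itemize}
\item[(i)] $\eps\ge0$, $N\le3$, and $|s|\le C(1+|\log\min\{b-r,r-a\}|)$ for all $r\in(a,b)$ and $s\in\beta(r)$;
\item[(ii)] $\eps>0$, $N\ge1$, and $j(a)$, $j(b)$ are finite.
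\end{itemize}
Then every strong solution satisfies $\PP\big(|\xi^s|([0,T]\times O)>0\big)>0$.
\end{thm}

The logarithmic and double obstacle potentials satisfy the conditions on $\beta$ in both (i) and (ii). By Proposition~\ref{meaning}, Theorem~\ref{thm:refl} excludes any solution with $\xi\in L^1(Q)$ and $\xi\in\beta(u)$, on any time interval.

\begin{rmk}
If $D(\beta)=\R$, then $\xi\in L^1(Q)$ and $\xi\in\beta(u)$ a.e. If also $j(2m)\in L^1(\Omega\times(0,T))$, as in \cite{S}, then \eqref{apriori} and the inequality $2m\xi\le j(2m)+j^*(\xi)$ give $j(u)+j^*(\xi)\in L^1(\Omega\times Q)$. Under \eqref{old}, the solutions of \cite{S} satisfy (S4) by Proposition~\ref{meaning}. Hence the existence and uniqueness statements of \cite{S} are special cases of Theorems~\ref{thm:wp} and~\ref{thm:reg}.
\end{rmk}

\begin{rmk}
We point out three limits of the results. When $D(\beta)$ is unbounded and \eqref{old} fails, we do not know whether the converse in Proposition~\ref{meaning} holds, so uniqueness is asserted in the class defined by (S4). The conservative white noise of \cite{DZ,G,DG} is too rough for (H3). Finally, the conditions on $\beta$ in Theorem~\ref{thm:refl} are not claimed to be optimal.
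\end{rmk}

\section{Well-posedness}\label{sec:wp}

\subsection{The energy identity}

Write $f=g-\pi(u)$, $G=B(u)$, $r_k=1+\eps\mu_k$ and $\xi_k(t)=\int_{\oQ_t}e_k\,d\xi$. Expanding $\varphi$ in eigenfunctions, we see that (S3) is equivalent to $u_D=m$ together with
\begin{equation}\label{modes}
\frac{r_k}{\mu_k}\,du_k+(\mu_ku_k-f_k)\,dt+d\xi_k=\frac1{\mu_k}G_k\,dW,\qquad k\ge1 .
\end{equation}
Inequality \eqref{fenchel} with $\phi=m$, together with $|D|j(m)\le\int_Dj(u)$, shows that $\Lambda\ge0$. For $\sigma\ge0$, set
\[
\mathcal R_\sigma(t)=\sum_ke^{-\sigma\mu_k}\Big(\frac{r_k}{2\mu_k}u_{0,k}^2+\int_0^t\Big(f_ku_k+\frac{\|G_k\|^2}{2\mu_kr_k}\Big)ds+\int_0^t\frac{u_k}{\mu_k}G_k\,dW\Big).
\]
In the existence proof we must first allow jumps in time.

\begin{lem}\label{lem:energy}
Let $\xi$ be an adapted finite measure. Let $u$ have paths in $L^\infty(0,T;X_\eps)\cap L^2(0,T;V_1)$, with $u_D=m$. Suppose that the $u_k$ are adapted, c\`adl\`ag, and satisfy \eqref{modes} with $u_k(0^-)=u_{0,k}$. Put $\bar u(t)=\frac12(u(t)+u(t^-))$. Then, for $\sigma>0$,
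\begin{equation}\label{smooth}
\frac12[S_{\sigma/2}u(t)]_\eps^2+\int_0^t|S_{\sigma/2}u|_1^2+\int_{\oQ_t}(S_\sigma\bar u-m)\,d\xi=\mathcal R_\sigma(t).
\end{equation}
If there are no jumps and (S2), (S4) hold, then $u\in C^0([0,T];X_\eps)$ almost surely, and
\begin{equation}\label{energy}
\frac12[u(t)]_\eps^2+\int_0^t|u|_1^2+\Lambda(t)=\mathcal R_0(t).
\end{equation}
\end{lem}

\begin{proof}
If $y=M+F$, with $M$ a continuous local martingale and $F$ c\`adl\`ag of finite variation, then $d(y^2)=2y\,dM+d[M]+2\bar y\,dF$. Apply this to $u_k$, multiply by $e^{-\sigma\mu_k}r_k/(2\mu_k)$, and sum over $k$. By \eqref{modes}, $\sup_t|u_k|$ grows at most polynomially in $\mu_k$. The series for $S_\sigma\bar u-m$ therefore converges uniformly on $\oQ$, and \eqref{smooth} follows.

Without jumps, the third term in \eqref{smooth} equals $\Lambda(t)-\cG_\sigma(t)$. It tends to $\Lambda(t)$ uniformly in $t$, in probability. By dominated convergence, the second term and the right-hand side converge in the same sense. Hence so does the first term, which is continuous in $t$ and increases to $\frac12[u(t)]_\eps^2$. This proves \eqref{energy} and the continuity of $[u]_\eps$. Together with the continuity of $m$ and of each $u_k$, it gives continuity in $X_\eps$.
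\end{proof}

We shall use a standard form of the stochastic Gronwall lemma.

\begin{lem}\label{lem:gronwall}
Let $E\ge0$ be continuous and adapted, and let $F,\Phi\ge0$ be progressively measurable with integrable paths. Let $M$ be a continuous local martingale with $M(0)=0$. Put $\Theta=K\sqrt{EF}+\Phi$ and suppose that
\[
E(t)+\int_0^tF\le E(0)+\int_0^t\Theta+M(t),\qquad d[M]\le KE\Theta\,dt .
\]
Then $\E(\sup_{[0,T]}E+\int_0^TF)^\alpha\le C\,\E(E(0)+\int_0^T\Phi)^\alpha$ for every $\alpha>0$, where $C$ depends only on $\alpha$, $K$ and an upper bound for $T$.
\end{lem}

\begin{proof}
Let $Y(t)=\sup_{[0,t]}E+\int_0^tF$ and $\Xi=E(0)+\int_0^T\Phi$. We may assume $\E\,\Xi^\alpha<\infty$ and, by stopping, $Y\le E(0)+n$. We have
\[
\int_0^t\Theta\le K\Big(Y(t)\int_0^tY\Big)^{1/2}+\Xi,\qquad [M](t)\le KY(t)\int_0^t\Theta .
\]
The Burkholder--Davis--Gundy and Young inequalities give $\E Y(t)^\alpha\le C\E\,\Xi^\alpha+C\E(\int_0^tY)^\alpha$. Since $Y$ is nondecreasing, splitting the integral near $t$ shows that $(\int_0^tY)^\alpha\le\eta Y(t)^\alpha+C_\eta\int_0^tY^\alpha$ for every $\eta>0$. Gronwall's lemma concludes the proof, with a constant independent of $n$.
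\end{proof}

Estimate \eqref{apriori} now follows for any strong solution. In \eqref{energy} use $\sum_kf_ku_k\le\frac12|u|_1^2+\frac12|f|_{-1}^2$ and
\[
|f|_{-1}^2+|G|_{-1}^2\le C\big(|u|_1|u|_{-1}+1+m^2+|g|_{-1}^2+|B(0)|_{-1}^2\big).
\]
The stochastic integral has quadratic variation at most $\int|u|_{-1}^2|G|_{-1}^2$. As $\Lambda\ge0$, Lemma~\ref{lem:gronwall} bounds the first two terms of \eqref{apriori}. The stochastic integral is then a martingale, and taking expectations in \eqref{energy} bounds $\E\Lambda(T)$.

\subsection{The approximation}\label{sec:approx}

In Sections~\ref{sec:approx}--\ref{sec:concl} we prove existence when $\pi=0$ and $B$ does not depend on $u$. Thus $f$ and $G$ are given square integrable processes. It suffices to construct a pair that is a solution on $[0,T_1]$ for every $T_1<T$. Indeed, this construction can then be applied on $[0,T+1]$, after extending $f$ and $G$ by zero and the filtration by $\cF_T$.

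Let $\beta_\lambda$ be the Yosida approximation of $\beta$. Let $X$ be the subspace of mean zero of $X_\eps$, with norm $[\cdot]_\eps$. In the Gelfand triple $V_{1,0}\subset X\subset V_{1,0}'$, consider
\[
dv+\mathcal A_\lambda(t,v)\,dt=R_\eps^{-1}(G-G_D)\,dW,\qquad v(0)=u_0-(u_0)_D,
\]
where $\ip{\mathcal A_\lambda(t,v)}\varphi=\int_D(\nabla v\cdot\nabla\varphi+\beta_\lambda(v+m(t))\varphi)-\ip{f(t)}\varphi$. This operator is progressively measurable, hemicontinuous, monotone and coercive, and it has linear growth. The variational theory \cite[Theorems 4.2.4 and 4.2.5]{LR} gives a solution $v_\lambda$ and It\^o's formula for $[v_\lambda]_\eps^2$.

Put $u_\lambda=v_\lambda+m$ and $\xi_\lambda=\beta_\lambda(u_\lambda)$. This pair satisfies \eqref{modes}. It also satisfies \eqref{energy}, with $\Lambda(t)$ replaced by $\int_0^t\ell_\lambda$, where
\[
\ell_\lambda=\int_D\xi_\lambda(u_\lambda-m)=\int_D(\beta_\lambda(u_\lambda)-\beta_\lambda(m))(u_\lambda-m)\ge0 .
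\]
As above, we obtain
\begin{equation}\label{est1}
\E\sup_{[0,T]}[u_\lambda]_\eps^2+\E\int_0^T\big(|u_\lambda|_1^2+\ell_\lambda\big)\le C,
\end{equation}
with $C$ independent of $\lambda$.

To bound $\xi_\lambda$ we use the mean constraint, as in \cite{KNP}. By (H4) there are finite random variables $\delta>0$ and $\kappa$ such that $j(m(t)\pm\delta)\le\kappa$ for all $t$. The primitive of $\beta_\lambda$ that vanishes at $0$ lies between $0$ and $j$. Convexity therefore gives $\xi_\lambda(m\pm\delta-u_\lambda)\le\kappa$, that is, $\delta|\xi_\lambda|\le\xi_\lambda(u_\lambda-m)+\kappa$. With $\varrho=\delta/(1+\kappa)>0$ we get
\begin{equation}\label{est2}
\E\big(\varrho\,\|\xi_\lambda\|_{L^1(Q)}\big)\le C .
\end{equation}
Finally, $p_\lambda=(I+\lambda\beta)^{-1}u_\lambda$ satisfies $u_\lambda-p_\lambda=\lambda\xi_\lambda$ and $\xi_\lambda\in\beta(p_\lambda)$. Hence
\begin{equation}\label{young}
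\xi_\lambda u_\lambda\ge j(p_\lambda)+j^*(\xi_\lambda).
\end{equation}

\subsection{The passage to the limit}

Choose $\lambda_n\to0$ such that $u_{\lambda_n}\rightharpoonup u$ in $L^2(\Omega\times(0,T);V_1)$. Koml\'os' theorem \cite{Ko} states that a bounded sequence in $L^1(\Omega)$ has a subsequence all of whose subsequences have almost surely convergent Ces\`aro means, with a finite limit. Apply it, with a diagonal argument, to $\varrho\|\xi_{\lambda_n}\|_{L^1(Q)}$ and to $\varrho\int_Q\phi\,\xi_{\lambda_n}$, for $\phi$ in a countable dense subset of $C^0(\oQ)$. Along a subsequence, the Ces\`aro means of $\xi_{\lambda_n}$ then converge weakly$^*$, almost surely, to a finite measure $\xi$ on $\oQ$.

By Mazur's lemma, suitable convex combinations of the Ces\`aro means of $u_{\lambda_i}$ of index at least $n$ converge strongly to $u$. We denote by $\tilde u_n,\tilde p_n,\tilde\xi_n,\tilde\ell_n$ the combinations formed with these weights. By \eqref{est2}, $\E\,\varrho\|\tilde u_n-\tilde p_n\|_{L^1(Q)}\to0$. After a further extraction we have, almost surely,
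\[
\tilde u_n\to u\ \text{ in }L^2(0,T;V_1),\qquad\tilde p_n\to u\ \text{ in }L^1(Q),\qquad\tilde\xi_n\overset*\rightharpoonup\xi .
\]
By \eqref{est1} and Fatou's lemma, $u\in L^2(\Omega;L^\infty(0,T;X_\eps))$. If $\phi\in C^0(\oQ)$ vanishes after time $s$, then $\int\phi\,d\xi$ is $\cF_s$-measurable. Since the filtration is right-continuous, $\xi$ is adapted.

Equation \eqref{modes} is linear in $(u,\xi)$. Its integrated form, tested against continuous functions of time, passes to the limit. Hence each $u_k$ has an adapted c\`adl\`ag version satisfying \eqref{modes} with $u_k(0^-)=u_{0,k}$. We work with these versions, so that \eqref{smooth} holds.

Let $\theta(t)=T-t$, and define on $L^2(\Omega\times(0,T);V_1)$ the continuous concave functional
\[
\mathcal I(v)=\E\int_0^T\Big(\frac12[u_0]_\eps^2-\frac12[v]_\eps^2-\theta|v|_1^2+\theta\sum_k\Big(f_kv_k+\frac{\|G_k\|^2}{2\mu_kr_k}\Big)\Big)dt .
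\]
Integrating the energy identity for $u_\lambda$ in time gives $\E\int_0^T\theta\ell_\lambda=\mathcal I(u_\lambda)$. By concavity, $\E\int_0^T\theta\tilde\ell_n\le\mathcal I(\tilde u_n)$, and the right-hand side tends to $\mathcal I(u)$. By \eqref{young} and convexity,
\[
\int_0^T\theta\tilde\ell_n\ge\int_Q\theta\big(j(\tilde p_n)+j^*(\tilde\xi_n)-m\tilde\xi_n\big).
\]
The recession function of $j^*$ takes the values $b$ at $1$ and $-a$ at $-1$. The lower semicontinuity theorem for convex functions of measures \cite[Theorem 2.34]{AFP}, with reference measure $\theta\one_Q\,dx\,dt$, therefore says that $\xi\mapsto\int\theta\,dj^*(\xi)$ is sequentially weakly$^*$ lower semicontinuous. Thus
\[
\liminf_n\int_0^T\theta\tilde\ell_n\ge\int_0^T\Lambda(t)\,dt\qquad\text{almost surely}.
\]
As $\tilde\ell_n\ge0$, Fatou's lemma yields
\begin{equation}\label{upper}
\E\int_0^T\Lambda(t)\,dt\le\mathcal I(u).
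\end{equation}
In particular, (S2) holds on $[0,T_1]$ for each $T_1<T$.

\subsection{Conclusion}\label{sec:concl}

We now know that $a\le u\le b$ a.e. Since $S_\sigma u$ is c\`adl\`ag with values in $C^0(\overline D)$, both $S_\sigma u(t)$ and $S_\sigma u(t^-)$ take values in $[a,b]$ for all $t<T$. At $t=0^-$ this is (H4). Let
\[
\bar\cG_\sigma(t)=\Lambda(t)-\int_{\oQ_t}(S_\sigma\bar u-m)\,d\xi,\qquad t<T .
\]
Since $\bar u=u$ outside a countable set of times, $\bar\cG_\sigma$ is given by \eqref{gap} with $\bar u$ in place of $u$. It is therefore nonnegative and nondecreasing.

Integrate \eqref{smooth} in time and take expectations. The stochastic integral is a martingale because $u\in L^2(\Omega;L^\infty(0,T;V_1^*))$. By dominated convergence,
\[
\lim_{\sigma\searrow0}\E\int_0^T\!\!\int_{\oQ_t}(S_\sigma\bar u-m)\,d\xi\,dt=\mathcal I(u).
\]
Comparing with \eqref{upper}, we find $\E\int_0^T\bar\cG_\sigma\,dt\to0$. By monotonicity,
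\begin{equation}\label{gapzero}
\E\,\bar\cG_\sigma(T_1)\to0\qquad\text{for every }T_1<T .
\end{equation}

It remains to exclude jumps. Let $J(t)=u(t)-u(t^-)$. By \eqref{modes},
\[
[S_{\sigma/2}J(t)]_\eps^2=-\int_{\{t\}\times\overline D}S_\sigma J(t)\,d\xi .
\]
On $\{t\}\times\overline D$ we have $\xi=\xi^+-\xi^-$. Moreover, $|S_\sigma J|\le2(b-S_\sigma\bar u)$ and $|S_\sigma J|\le2(S_\sigma\bar u-a)$. Hence
\[
\sum_{t\le T_1}[S_{\sigma/2}J(t)]_\eps^2\le2\bar\cG_\sigma(T_1).
\]
The left-hand side increases as $\sigma$ decreases, so it vanishes by \eqref{gapzero}. Thus there are no jumps in $[0,T_1]$, and \eqref{gapzero} gives (S4). By Lemma~\ref{lem:energy}, $u$ is continuous in $X_\eps$. So $(u,\xi)$ is a strong solution on $[0,T_1]$.

\subsection{Continuous dependence}

We prove Theorem~\ref{thm:cd}. Put $z=u^1-u^2$, $f^i=g^i-\pi(u^i)$, $G^i=B^i(u^i)$, $r^i_k=1+\eps_i\mu_k$ and $q_k=1-r_k^2/r_k^1\in[0,1)$. Here the superscripts on $r_k,u_k,f_k,G_k,\xi_k$ are indices. Then $\{v\}^2=\sum_k\mu_k^{-1}q_kv_k^2$, and so
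\begin{equation}\label{curly}
\{v\}^2\le\min\big(|v|_{-1}^2,\ (\eps_1-\eps_2)|v|_0^2\big).
\end{equation}
The operator with eigenvalues $1-q_k$ is
\[
P=R_{\eps_1}^{-1}R_{\eps_2}=\frac{\eps_2}{\eps_1}I+\Big(1-\frac{\eps_2}{\eps_1}\Big)R_{\eps_1}^{-1},
\]
with $P=I$ if $\eps_1=0$. It is a Markov operator. We have $\mathcal E=2\sum_kE_k$, where
\[
E_k=\frac1{2\mu_k}\Big(r_k^1(u_k^1)^2-2r_k^2u_k^1u_k^2+r_k^2(u_k^2)^2\Big).
\]
It\^o's formula and \eqref{modes} give
\begin{align*}
dE_k={}&\Big(-\mu_k(z_k)^2+z_k(f_k^1-f_k^2)-q_ku_k^2\big(\mu_ku_k^2+\mu_kz_k-f_k^1\big)\Big)dt\\
&+\frac1{2\mu_k}\Big(\frac{\|G_k^1-G_k^2\|^2}{r_k^1}+\frac{q_k\|G_k^2\|^2}{r_k^2}\Big)dt
+\frac1{\mu_k}\Big(z_k(G_k^1-G_k^2)+q_ku_k^2G_k^1\Big)dW\\
&-(u^1-Pu^2)_k\,d\xi_k^1-(u^2-u^1)_k\,d\xi_k^2 .
\end{align*}
Completing the square in $u_k^2$, we bound the first bracket by
\begin{multline*}
-\mu_k(z_k)^2+z_k(f_k^1-f_k^2)+\frac{q_k}{4\mu_k}(\mu_kz_k-f_k^1)^2\\
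\le-\frac{\mu_k}4(z_k)^2+\frac{(f_k^1-f_k^2)^2}{\mu_k}+\frac{q_k(f_k^1)^2}{2\mu_k}.
\end{multline*}
Multiply the equation for $E_k$ by $e^{-\sigma\mu_k}$, sum over $k$ and integrate in time. Since $u^1$, $u^2$ and $Pu^2$ have the same mean, the terms containing the measures add up to
\[
-\int_{\oQ_t}S_\sigma(u^1-Pu^2)\,d\xi^1-\int_{\oQ_t}S_\sigma(u^2-u^1)\,d\xi^2 .
\]
Apply \eqref{fenchel} with $\phi=S_\sigma Pu^2$ and with $\phi=S_\sigma u^1$. By Jensen's inequality and the definition of $\cG_\sigma^i$,
\begin{align*}
\int_{\oQ_t}S_\sigma(u^1-Pu^2)\,d\xi^1&\ge\int_{Q_t}\big(j(u^1)-j(u^2)\big)-\cG_\sigma^1(t),\\
\int_{\oQ_t}S_\sigma(u^2-u^1)\,d\xi^2&\ge\int_{Q_t}\big(j(u^2)-j(u^1)\big)-\cG_\sigma^2(t).
\end{align*}
The integrals of $j$ cancel. The terms containing the measures are thus at most $\cG_\sigma^1(T)+\cG_\sigma^2(T)$, which tends to zero in probability. All other terms converge uniformly in time, in probability, by dominated convergence. Using \eqref{curly}, we obtain
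\[
\mathcal E(t)+\frac12\int_0^t|z|_1^2\le\mathcal E(0)+C\int_0^t\Psi+M(t),
\]
where $\Psi=|f^1-f^2|_{-1}^2+|G^1-G^2|_{-1}^2+\{f^2\}^2+\{G^2\}^2$. The integrand of the local martingale $M$ has norm at most $2|z|_{-1}|G^1-G^2|_{-1}+2\{u^2\}\{G^1\}$. By \eqref{curly}, $\{u^2\}\le\{u^1\}+\{z\}\le2\sqrt{\mathcal E}$, so $d[M]\le C\mathcal E\Psi\,dt$. Finally, $z_D=0$ and the Lipschitz conditions give $\Psi\le C(|z|_1|z|_{-1}+\Phi)$. Lemma~\ref{lem:gronwall} proves Theorem~\ref{thm:cd}.

For equal data and viscosities we get $u^1=u^2$. Then \eqref{modes} gives $\xi_k^1=\xi_k^2$ for all $k\ge1$, that is, $\xi^1-\xi^2=c(dt)\otimes dx$.

\subsection{Existence with multiplicative noise}

Let $y\in L^2(\Omega\times(0,T);H)$ be progressively measurable. Let $\Gamma y$ be the component $u$ of the solution with given data $f=g-\pi(y)$ and $G=B(y)$. By (H3), its mean is $m$ for every $y$. Theorem~\ref{thm:cd} on $[0,t]$ shows that $z=\Gamma y-\Gamma y'$ satisfies
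\[
\E|z(t)|_{-1}^2+\E\int_0^t|z|_1^2\le C\,\E\int_0^t\|y-y'\|_H^2 .
\]
Integrate this against $Ke^{-Kt}dt+e^{-KT}\delta_T$, and use $2\sqrt K|z|_0^2\le K|z|_{-1}^2+|z|_1^2$. We get
\[
2\sqrt K\;\E\int_0^Te^{-Kt}\|z\|_H^2\,dt\le C\,\E\int_0^Te^{-Kt}\|y-y'\|_H^2\,dt .
\]
For large $K$ the map $\Gamma$ is a contraction. Its fixed point, with an associated measure $\xi$, is a strong solution. This completes the proof of Theorem~\ref{thm:wp}.

\section{Vanishing viscosity limit as $\eps\searrow0$}\label{sec:vv}

We prove Theorem~\ref{thm:vv}. Theorem~\ref{thm:cd} with $\eps_1=\eps$, $\eps_2=0$ and $p=2$ gives
\[
\mathrm{err}_\eps\le Cd_\eps+C\,\E\int_0^T\big(\{g-\pi(u)\}^2+\{B(u)\}^2\big),\qquad\{v\}^2=\sum_k\frac{\eps v_k^2}{1+\eps\mu_k}.
\]
By \eqref{curly}, \eqref{apriori} and dominated convergence, the last integral tends to zero. This is (i). Under \eqref{data}, the same integral is at most $\eps\,\E\int_0^T(|g-\pi(u)|_0^2+|B(u)|_0^2)$. By \eqref{apriori} this is at most $C\eps$, uniformly in $\beta$, which proves (ii).

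For (iii), take $\beta=\pi=0$, $u_0=g=0$, $U=\R$ and $B=\sum_kc_ke_k\in H_0$, all independent of $\eps$. For $\eps=1/\mu_k$, equation \eqref{modes} gives
\[
(u_\eps-u)_k(t)=c_k\int_0^t\Big(\frac12e^{-\mu_k^2(t-s)/2}-e^{-\mu_k^2(t-s)}\Big)dW(s).
\]
Since $\int_0^\infty(\frac12e^{-s/2}-e^{-s})^2ds=\frac1{12}$, It\^o's isometry yields $\mathrm{err}_\eps\ge Tc_k^2\eps/24$ for large $k$. Choose an increasing sequence $k_i$ with $\eta(1/\mu_{k_i})\le8^{-i}$. Set $c_{k_i}=2^{-i}$, and let the other coefficients vanish. Then $\mathrm{err}_\eps/(\eps\eta(\eps))\ge2^iT/24$ at $\eps=1/\mu_{k_i}$ for large $i$, which proves (iii).

\section{Regularity}\label{sec:reg}

We prove Theorem~\ref{thm:reg}.

\subsection{The estimate}

Let $\tau_k=(1-e^{-\sigma\mu_k})/(\sigma\mu_k)$, which increases to $1$ as $\sigma\searrow0$. Subtract \eqref{smooth} from \eqref{energy} and divide by $\sigma$:
\begin{equation}\label{second}
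\begin{split}
&\frac12\sum_k\tau_kr_ku_k(t)^2+\int_0^t\sum_k\tau_k\mu_k^2u_k^2+\frac{\cG_\sigma(t)}\sigma\\
&\quad=\frac12\sum_k\tau_kr_ku_{0,k}^2+\int_0^t\sum_k\tau_k\Big(\mu_kf_ku_k+\frac{\|G_k\|^2}{2r_k}\Big)+\int_0^t\sum_k\tau_ku_kG_k\,dW .
\end{split}
\end{equation}
By \eqref{data} and \eqref{apriori}, $\E\int_0^T(|f|_0^2+|G|_0^2)<\infty$. Use $\mu_kf_ku_k\le\frac12\mu_k^2u_k^2+\frac12f_k^2$ and $\cG_\sigma\ge0$, and apply Lemma~\ref{lem:gronwall}. It follows that the stochastic integral is a martingale. Taking expectations in \eqref{second} as well, we get
\[
\E\sup_{[0,T]}\sum_k\tau_kr_ku_k^2+\E\int_0^T\sum_k\tau_k\mu_k^2u_k^2+\frac{\E\,\cG_\sigma(T)}\sigma\le C,
\]
uniformly in $\sigma$. Monotone convergence gives the stated regularity. In particular, $u(t)\in H$ for every $t$, almost surely.

\subsection{The contact set}

We have $\E\sum_n\cG_{4^{-n}}(T)<\infty$. By \eqref{gap}, almost surely, $S_{4^{-n}}(b-u(t))(x)\to0$ for $\xi^+$-a.e.\ $(t,x)$. The Neumann heat kernel is at least $c\sigma^{-N/2}$ when $|x-x'|^2\le\sigma\le1$; see \cite{GS}. As $b-u(t)\ge0$, its averages over the intersections of $D$ with the balls of centre $x$ and radius $2^{-n}$ tend to zero. The same then holds for all radii tending to zero. The argument for $\xi^-$ is identical.

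\subsection{Uniqueness of the chemical potential}

Let $\beta$ be single-valued on $(a,b)$, and let $(u,\xi^1)$ and $(u,\xi^2)$ be solutions. Then $\xi^1-\xi^2=c(dt)\otimes dx$. For a.e.\ $t$, the function $u(t)$ belongs to $V_1$ and has mean in $(a,b)$. Since $D$ is connected, the set $\{a<u(t)<b\}$ has positive measure. The absolutely continuous parts of $\xi^1$ and $\xi^2$ agree on this set, so $c$ is singular. If $D(\beta)=\R$, this already gives $c=0$.

Otherwise let $d(r)=\min\{b-r,r-a\}$. We have $|c|\otimes dx\le|(\xi^1)^s|+|(\xi^2)^s|$, so \eqref{gap} gives
\[
\int_{[0,T]}\int_Dd(S_\sigma u(t))\,dx\,|c|(dt)\le\cG^1_\sigma(T)+\cG^2_\sigma(T).
\]
Take $\sigma=4^{-n}$ and apply Fatou's lemma. Almost surely, for $|c|$-a.e.\ $t$,
\begin{equation}\label{two}
\liminf_{n\to\infty}\sigma^{-1}\int_Dd(S_\sigma u(t))<\infty .
\end{equation}
At such a time $d(u(t))=0$ a.e. Since the mean lies in $(a,b)$, both endpoints are finite and $u(t)$ takes exactly the two values $a$ and $b$. It follows that
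\[
\sum_k(1-e^{-2\sigma\mu_k})u_k(t)^2=\int_D(b-S_\sigma u(t))(S_\sigma u(t)-a)\le(b-a)\int_Dd(S_\sigma u(t)).
\]
By \eqref{two}, $u(t)\in V_1$, which is impossible for a function with exactly two values. Hence $c=0$.

\section{Reflection}\label{sec:refl}

We prove Theorem~\ref{thm:refl}. An equivalent change of measure adds a force of size $M$, which only a measure $\xi$ of mass comparable to $M$ can balance. We shall show that the absolutely continuous part has mass $o(M)$. In this section, constants may depend on all the data, including $\eps$, but not on $M\ge1$.

\subsection{The change of measure}

Let $d\PP_M=\exp(M\ip{W(T)}h-M^2T/2)\,d\PP$, with expectation $\E_M$. By Girsanov's theorem, $W^M(t)=W(t)-Mth$ is a cylindrical Wiener process under $\PP_M$. Under $\PP_M$, the pair $(u,\xi)$ is a strong solution driven by $W^M$, with $g$ replaced by $g+MA^{-1}\psi$. In particular, the stochastic integrals in \eqref{energy} and \eqref{second} are $\PP_M$-martingales.

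Since $u$ is bounded, the additional force contributes at most $CM$ to each of these identities. Its contributions are $M\int\sum_k\mu_k^{-1}\psi_ku_k$ and $M\int\sum_k\tau_k\psi_ku_k$. The mean $m\in(a,b)$ is now a deterministic constant. For small $\delta>0$, inequality \eqref{fenchel} with $\phi=m+\delta\,d\xi/d|\xi|$ gives $\delta|\xi|(\oQ)\le\Lambda(T)+C$. Let $w=(Au+\pi(u)-g)\,dx\,dt+\xi$, with the original $g$. We conclude that
\begin{equation}\label{linear}
\E_M\int_0^T\|u\|_{H^2(D)}^2\,dt+\E_M|w|(\oQ)\le CM .
\end{equation}

The function $\psi_\eps=R_\eps^{-1}\psi$ is continuous. It cannot vanish identically on the open set $O\cap\{\psi\ne0\}$, because $\psi=\psi_\eps-\eps\Delta\psi_\eps$. Fix a closed cube $K\subset O$ on which neither $\psi$ nor $\psi_\eps$ vanishes, and put $K_T=[0,T]\times K$. Choose a smooth $\varphi_0$, supported in the interior of $K$, with $\int\psi\varphi_0=1$. Testing (S3) with $\varphi_0$ gives $\E_M\int A\varphi_0\,d\xi\ge MT-C$. Hence
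\begin{equation}\label{lower}
\E_M|\xi|(K_T)\ge cM-C
\end{equation}
for some $c>0$. It suffices to prove that
\begin{equation}\label{goal}
\E_M\int_{K_T}|\xi^{\ac}|=o(M)\qquad\text{as }M\to\infty .
\end{equation}
Indeed, \eqref{lower} and \eqref{goal} give $\PP_M(|\xi^s|(K_T)>0)>0$ for large $M$, and $\PP_M$ is equivalent to $\PP$.

\subsection{An occupation estimate}

Let $y$ denote either $b-u$ or $u-a$. Let $\mathcal P_\rho$ be the partition of $K$ into equal cubes of side $\rho$, for those $\rho$ that divide the side of $K$. Fix a nonnegative $\varphi\in C_c^\infty((0,1)^N)$ of integral one. For $I=x_I+[0,\rho]^N\in\mathcal P_\rho$, put
\[
\varphi_I(x)=\varphi\Big(\frac{x-x_I}\rho\Big),\qquad Y_I=\rho^{-N}\int_Dy\,\varphi_I\ge0 .
\]
Test (S3) with $R_\eps^{-1}\varphi_I$. Under $\PP_M$, the process $Y_I$ is a continuous semimartingale with
\[
d[Y_I]\ge\Big(\rho^{-N}\int\psi_\eps\varphi_I\Big)^2dt\ge c\,dt .
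\]
Its finite variation part has total variation at most
\[
\mathcal V_I=CM+\rho^{-N}\int_{\oQ}|AR_\eps^{-1}\varphi_I|\,d|w| .
\]
For $0<\delta\le1$, apply the It\^o--Tanaka formula to $\frac12(\delta-Y_I)_+^2$. The derivative of this function is bounded by $\delta$ on $[0,\infty)$, so
\[
\E_M\int_0^T\one_{\{Y_I<\delta\}}\,dt\le C\delta\,(1+\E_M\mathcal V_I).
\]
Now $\sum_I|AR_\eps^{-1}\varphi_I|\le R_\eps^{-1}\sum_I|\Delta\varphi_I|\le C\rho^{-2}$. If $\eps>0$, the sum is also at most $C/\eps$, since $\eps AR_\eps^{-1}=I-R_\eps^{-1}$. With \eqref{linear}, we obtain
\begin{equation}\label{occ}
\E_M\int_0^T\sum_{I\in\mathcal P_\rho}|I|\,\one_{\{Y_I<\delta\}}\,dt\le CM\delta\min\{\rho^{-2},\eps^{-1}\}.
\end{equation}

This settles case (ii). Letting $\rho\to0$, Lebesgue's differentiation theorem and Fatou's lemma give $\E_M|K_T\cap\{y<\delta\}|\le CM\delta$. In particular, $a<u<b$ a.e.\ in $K_T$. The function $\sup|\beta(r)|$ is monotone on each side of $0$, and it equals $|j'(r)|$ a.e. The layer cake formula therefore gives, for small $\delta$,
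\[
\E_M\int_{K_T}|\xi^{\ac}|\le C_\delta+CM\big(j(b)-j(b-\delta)+j(a)-j(a+\delta)\big).
\]
Since $j$ is continuous on $[a,b]$, \eqref{goal} follows.

\subsection{The logarithmic estimate}

When $\eps=0$ we cannot let $\rho\to0$ in \eqref{occ}. We use it instead at a sequence of scales. Set $\gamma=1/18$ and $\delta_n=2^{-n}$. For large $n$, choose $\rho_n$ dividing the side of $K$, with
\[
n^{1+\gamma}\delta_n\le\rho_n^2\le4n^{1+\gamma}\delta_n .
\]

\begin{lem}\label{lem:log}
Let $N\le3$. There are $n_0$ and $C$ such that, for every nonnegative $y\in H^2(D)$ and every integer $L\ge n_0$,
\[
\int_K\log_+\frac1y\le C\Big(L+L^{-\gamma/2}\|y\|_{H^2(D)}^2+\sum_{n\ge L}\ \sum_{I\in\mathcal P_{\rho_n}}|I|\,\one_{\{Y_I<\delta_n\}}\Big).
\]
\end{lem}

\begin{proof}
Let $z=\sqrt y$. We first recall the inequality
\begin{equation}\label{LV}
Z:=\int_K|\nabla z|^4\le C\|y\|_{H^2(D)}^2
\end{equation}
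of Lions and Villani \cite{LV}. Let $y$ be smooth and positive, and let $\chi\in C_c^\infty(D)$ be a cutoff equal to $1$ on $K$. Integration by parts and H\"older's inequality give
\[
\mathcal X:=\int\chi^4\frac{|\nabla y|^4}{y^2}=\int\frac1y\operatorname{div}(\chi^4|\nabla y|^2\nabla y)\le C\mathcal X^{1/2}\|D^2y\|_H+C\mathcal X^{3/4}\|y\|_H^{1/2}.
\]
This proves \eqref{LV} for such $y$. The general case follows by mollifying $y+\eta$ and letting $\eta\searrow0$.

We work with the continuous representative of $y$. Fix a large $n$, and write $\delta=\delta_n$ and $\rho=\rho_n$. Consider a cube $I\in\mathcal P_\rho$ that meets $\{y<\delta/4\}$ and has $Y_I\ge\delta$. Put
\[
\zeta=\big(z-\tfrac12\sqrt\delta\big)_+,\qquad\phi=\frac{|I\cap\{\zeta>0\}|}{|I|},\qquad\Gamma=\frac1{|I|}\int_I|\nabla\zeta|^4 .
\]
Every point of $I$ lies in a subcube of side $\rho\min\{1,(2\phi)^{1/N}\}$, and every such subcube contains a zero of $\zeta$. Morrey's inequality on that subcube gives
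\begin{equation}\label{morrey}
\sup_I\zeta^2\le C\rho^2\phi^{2/N-1/2}\,\Gamma^{1/2}.
\end{equation}
Since $y\le2\zeta^2+\delta/2$ and $Y_I\ge\delta$, we have $\delta\le C\phi\sup_I\zeta^2$. As $N\le3$ and $\phi\le1$, it follows that $1\le Cn^{2+2\gamma}\phi^{7/3}\Gamma$. Thus either $\Gamma\ge n^\gamma$ or $\phi\ge cn^{-13/14}$. In both cases,
\begin{equation}\label{alt}
1\le n^{-\gamma}\Gamma+Cn^{13/14}\phi .
\end{equation}
If $\Gamma\ge n^2$, then $|I|\le n^{-2}\int_I|\nabla z|^4$. If $\Gamma<n^2$, then \eqref{morrey} gives $y\le n^3\delta$ on $I$ for large $n$. In that case $I\cap\{\zeta>0\}$ is contained in
\[
K_n=K\cap\{\delta_n/4<y\le n^3\delta_n\},
\]
and we use \eqref{alt}. Summing over the cubes that meet $\{y<\delta_n/4\}$, we obtain
\begin{equation}\label{level}
|K\cap\{y<\delta_n/4\}|\le\sum_{I\in\mathcal P_{\rho_n}}|I|\one_{\{Y_I<\delta_n\}}+n^{-2}Z+n^{-\gamma}\int_{K_n}|\nabla z|^4+Cn^{13/14}|K_n| .
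\end{equation}

Let $\nu=\log_2(1/y)\in(-\infty,\infty]$. On $K_n$ we have $n-3\log_2n\le\nu<n+2$, and in particular $n/2\le\nu\le2n$. A given point therefore belongs to at most $C\log\nu$ of the sets $K_n$. For integers $L'\ge L\ge n_0$ it follows that
\[
\sum_{n=L}^{L'}n^{-\gamma}\one_{K_n}\le CL^{-\gamma/2},\qquad\sum_{n=L}^{L'}n^{13/14}\one_{K_n}\le CL^{-\gamma/2}\min\{\nu_+,L'\}.
\]
On the other hand,
\[
\sum_{n=L}^{L'}\one_{\{y<\delta_n/4\}}\ge\min\{\nu_+,L'\}-L-2 .
\]
Sum \eqref{level} over $L\le n\le L'$. If $n_0$ is large, the term $CL^{-\gamma/2}\int_K\min\{\nu_+,L'\}$ is absorbed by the left-hand side. Let $L'\to\infty$ and use \eqref{LV}.
\end{proof}

We can now treat case (i). Apply Lemma~\ref{lem:log} to $y(t)$ for a.e.\ $t$, integrate in time and take expectations. By \eqref{linear} and \eqref{occ},
\[
\E_M\int_{K_T}\log_+\frac1y\le C\Big(L+ML^{-\gamma/2}+M\sum_{n\ge L}n^{-1-\gamma}\Big).
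\]
Dividing by $M$, and letting first $M\to\infty$ and then $L\to\infty$, we see that the left-hand side is $o(M)$. This holds for both $y=b-u$ and $y=u-a$. In particular, $a<u<b$ a.e.\ in $K_T$. Since $\xi^{\ac}\in\beta(u)$, the growth condition in (i) gives \eqref{goal}. This completes the proof of Theorem~\ref{thm:refl}.

\begin{thebibliography}{99}\small

\bibitem{AV} A. Agresti and M. Veraar. The critical variational setting for stochastic evolution equations. arXiv:2206.00230.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BM} \v L. Ba\v nas and S. Metzger. Numerical approximation of the stochastic Cahn--Hilliard equation with singular potential. arXiv:2606.07164.

\bibitem{BDR} V. Barbu, G. Da Prato and M. R\"ockner. Existence of strong solutions for stochastic porous media equation under general monotonicity conditions. \emph{Ann. Probab.} 37, 2009.

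\bibitem{BR} A. Bensoussan and A. R\u a\c scanu. Stochastic variational inequalities in infinite dimensional spaces. \emph{Numer. Funct. Anal. Optim.} 18, 1997.

\bibitem{Br} H. Brezis. Int\'egrales convexes dans les espaces de Sobolev. \emph{Israel J. Math.} 13, 1972.

\bibitem{BE} H. Brezis and I. Ekeland. Un principe variationnel associ\'e \`a certaines \'equations paraboliques. \emph{C. R. Acad. Sci. Paris} 282, 1976.

\bibitem{CH} J. W. Cahn and J. E. Hilliard. Free energy of a nonuniform system I. \emph{J. Chem. Phys.} 28, 1958.

\bibitem{Cook} H. E. Cook. Brownian motion in spinodal decomposition. \emph{Acta Metall.} 18, 1970.

\bibitem{DD} G. Da Prato and A. Debussche. Stochastic Cahn--Hilliard equation. \emph{Nonlinear Anal.} 26, 1996.

\bibitem{DG} A. Debussche and L. Gouden\`ege. Stochastic Cahn--Hilliard equation with double singular nonlinearities and two reflections. \emph{SIAM J. Math. Anal.} 43, 2011.

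\bibitem{DZ} A. Debussche and L. Zambotti. Conservative stochastic Cahn--Hilliard equation with reflection. \emph{Ann. Probab.} 35, 2007.

\bibitem{DGS} A. Di Primio, M. Grasselli and L. Scarpa. Stochastic Cahn--Hilliard and conserved Allen--Cahn equations with logarithmic potential and conservative noise. arXiv:2309.04261.

\bibitem{GR} B. Gess and M. R\"ockner. Singular-degenerate multivalued stochastic fast diffusion equations. arXiv:1501.01544.

\bibitem{G} L. Gouden\`ege. Stochastic Cahn--Hilliard equation with singular nonlinearity and reflection. \emph{Stochastic Process. Appl.} 119, 2009.

\bibitem{GM} L. Gouden\`ege and L. Manca. Asymptotic properties of stochastic Cahn--Hilliard equation with singular nonlinearity and degenerate noise. \emph{Stochastic Process. Appl.} 125, 2015.

\bibitem{GX} L. Gouden\`ege and B. Xie. Ergodicity of stochastic Cahn--Hilliard equations with logarithmic potentials driven by degenerate or nondegenerate noises. arXiv:2101.05017.

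\bibitem{GS} P. Gyrya and L. Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336, 2011.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka and I. Paw\l ow. Subdifferential operator approach to the Cahn--Hilliard equation with constraint. \emph{J. Differential Equations} 117, 1995.

\bibitem{Ko} J. Koml\'os. A generalization of a problem of Steinhaus. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem{LV} P.-L. Lions and C. Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris} 321, 1995.

\bibitem{LR} W. Liu and M. R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{MS} C. Marinelli and L. Scarpa. A variational approach to dissipative SPDEs with singular drift. \emph{Ann. Probab.} 46, 2018.

\bibitem{NC} A. Novick-Cohen. On the viscous Cahn--Hilliard equation. In \emph{Material Instabilities in Continuum Mechanics}. Oxford University Press, 1988.

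\bibitem{Sap} N. Sapountzoglou. Uniqueness results of a nonlinear stochastic diffusion-convection equation with reflection. arXiv:2504.03417.

\bibitem{S18} L. Scarpa. On the stochastic Cahn--Hilliard equation with a singular double-well potential. \emph{Nonlinear Anal.} 171, 2018.

\bibitem{S} L. Scarpa. The stochastic viscous Cahn--Hilliard equation: well-posedness, regularity and vanishing viscosity limit. \emph{Appl. Math. Optim.} 84:487--533, 2021. arXiv:1809.04871.

\bibitem{S21} L. Scarpa. The stochastic Cahn--Hilliard equation with degenerate mobility and logarithmic potential. \emph{Nonlinearity} 34:3813--3857, 2021.

\end{thebibliography}
\end{document}
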